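\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\qed}{\hfill$\square$}
\title{Exponential Stability of Fault Tolerant Quantum Filtering\\ and Fault Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fault tolerant quantum filter of Gao, Dong and Petersen estimates a monitored quantum system and its fault process optimally, provided that it is started from the true initial state. This paper determines exactly when that proviso can be dropped, for Markovian faults in the Hamiltonian, the couplings and the detectors. The filter forgets a wrong initial state if and only if the model has no \emph{hidden bit}, that is, no two states that give the same measurement statistics and stay orthogonal along every record. Whenever an estimate converges, it converges exponentially. These results hold for general finite dimensional measurement models and require neither irreducibility nor purification. For inefficient detectors the criterion reduces to detectability, and the stable observables are found by linear algebra. This proves a conjecture of van Handel for all efficiencies below one; at unit efficiency the conjecture fails. Two-level systems with permanent faults illustrate the results.
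\end{abstract}

\section{Introduction}

A quantum filter converts the record of a continuous measurement into the least mean square estimate of the observed system (Belavkin, 1992; Bouten \emph{et al.}, 2007). In the laboratory, the apparatus that drives and monitors the system can itself break down. Gao, Dong and Petersen (2016) modelled such faults by a Markov chain acting on the Hamiltonian. Their main result (Theorem 4.2) is a system of stochastic differential equations for the joint estimate of the system and the fault, from which a fault detection equation follows. The theory was later extended to single photon inputs (Gao, Dong, Petersen and Rabitz, 2016). These equations produce the optimal estimate when the initial quantum state and the initial fault distribution are known. In practice they have to be guessed, and one needs the filter to be \emph{stable}: the effect of the guess should die out.

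For a classical finite state signal in white noise, stability is equivalent to detectability (van Handel, 2009a); see Baxendale \emph{et al.} (2004) and Kim and Mehta (2023) for rates. For quantum filters, van Handel (2009b) proved that observability implies stability. He conjectured that a counterpart of detectability is necessary and sufficient in finite dimension. The fidelity between the true and the estimated state is a submartingale (Rouchon, 2011; Amini \emph{et al.}, 2014), but its limit need not be one. For perfect measurements, stability is governed by the purification condition of Maassen and K\"ummerer (2006), and it is then exponential (Benoist \emph{et al.}, 2021; Amini \emph{et al.}, 2021; Bompais \emph{et al.}, 2026). For imperfect measurements, the closest result is that of Amini, Benoist, Bompais and Pellegrini (2025). In discrete time, and for an \emph{irreducible} mean evolution, they show that stability holds if and only if some sequence of normalized products of the measurement maps tends to a map of rank one. They obtain no rate. For reducible models, Benoist \emph{et al.} (2024) prove that the filter selects the correct invariant sector exponentially fast, which leaves open its behaviour inside the sector.

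Faults take a system outside both settings in which stability has been characterized. Unobserved switching makes the measurement imperfect even with an ideal detector, and a permanent fault makes the dynamics reducible. In this paper we characterize stability without either restriction. Theorem 3.1 treats general measurement models and Theorem 4.2 treats the fault tolerant filter. They establish the following.
\begin{enumerate}
\item The estimate of each observable either fails to be stable or converges exponentially, in mean and almost surely.
\item The whole filter is stable if and only if there is no hidden bit. For the fault tolerant filter this is a finite system of linear and bilinear equations in two states.
\item If all efficiencies are below one, stability is equivalent to detectability. The stable observables form an explicit subspace, which gives an exact test for the fault detection equation.
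\end{enumerate}

Several tools are borrowed. The observable space is van Handel's (2009b). The submultiplicative exterior square estimate adapts that of Benoist \emph{et al.} (2021), who apply it to a single Kraus operator. A Hellinger-type Lyapunov function is used by Benoist \emph{et al.} (2024). Orthogonal states with equal statistics occur, for perfect measurements, in a proof of Bompais \emph{et al.} (2026).

The model is set up in Section 2. Section 3 develops the general stability theory. Section 4 applies it to fault tolerant filtering and fault detection, and then to two-level systems. Section 5 contains concluding remarks, and the Appendix proves the auxiliary lemmas.

\section{Dynamics of Open Quantum Systems with Faults}

The system has Hilbert space $\mathbb{C}^n$. The fault process $F(t)$ is a Markov chain on the unit vectors $e_1,\dots,e_N$ with rate matrix $\Pi=(a_{jk})$. Here $a_{jk}$ is the rate from mode $k$ to mode $j\ne k$, and each column sums to zero. Thus $dF=\Pi F\,dt+dM$ for a martingale $M$.

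In mode $j$ the system has Hamiltonian $H_j$ and couples to $m$ vacuum fields through operators $L_{jr}$. Field $r$ is monitored by homodyne detection with efficiency $\eta_{jr}\in[0,1]$. To model the loss, take independent vacuum fields $B_r,B_r'$ and put $d\tilde B_r=\sqrt{\eta_{jr}}\,dB_r+\sqrt{1-\eta_{jr}}\,dB_r'$. While $F(t)=e_j$,
\begin{equation}
dU=\Big\{\Big(-iH_j-\tfrac12\sum_rL_{jr}^\dagger L_{jr}\Big)dt+\sum_r\big(L_{jr}\,d\tilde B_r^\dagger-L_{jr}^\dagger\,d\tilde B_r\big)\Big\}U,\qquad U(0)=I,
\end{equation}
and the record is $Y_r(t)=U^\dagger(t)(B_r(t)+B_r^\dagger(t))U(t)$. The model of Gao, Dong and Petersen (2016) is the case $m=1$, $\eta_{j1}=1$, $L_{j1}=L$.

Let $\cA$ be the real space of Hermitian block diagonal matrices $X=\mathrm{diag}(X^1,\dots,X^N)$ on $\mathbb{C}^N\otimes\mathbb{C}^n$, with inner product $\Tr(XX')$. A \emph{state} is a positive $\rho\in\cA$ of trace one. It assigns probability $\Tr\rho^j$ to mode $j$, and system state $\rho^j/\Tr\rho^j$ given that mode. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Put
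\[
C_r=\sum_j|j\rangle\langle j|\otimes\sqrt{\eta_{jr}}L_{jr},\qquad
K=\sum_j|j\rangle\langle j|\otimes\Big(-iH_j-\tfrac12\sum_rL_{jr}^\dagger L_{jr}+\tfrac12a_{jj}\Big).
\]
Let $\{J_a\}$ list the operators of the unobserved events, namely
\[
|j\rangle\langle j|\otimes\sqrt{1-\eta_{jr}}\,L_{jr}\qquad\text{and}\qquad\sqrt{a_{jk}}\,|j\rangle\langle k|\otimes I\quad(j\ne k).
\]
The following maps preserve $\cA$:
\begin{equation}
\cL\sigma=K\sigma+\sigma K^\dagger+\sum_rC_r\sigma C_r^\dagger+\sum_aJ_a\sigma J_a^\dagger,\qquad \cG_r\sigma=C_r\sigma+\sigma C_r^\dagger .
\end{equation}
Blockwise, $(\cL\sigma)^j=\sum_ka_{jk}\sigma^k+\cL_j\sigma^j$, where $\cL_j$ is the Lindblad generator of mode $j$ in the Schr\"odinger picture. A star denotes the adjoint of a map on $\cA$.

\section{Stability of Filters for General Measurements}

The arguments of this section use only positivity and independent increments, so we present them in that generality.

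\subsection{Measurement models}

Time runs over $[0,\infty)$ or over $\{0,1,2,\dots\}$. The canonical space of records carries a right continuous filtration $\cY_t$ and a reference probability. The symbol $\E$, and ``a.s.'' without qualification, refer to this probability. A \emph{measurement model} is an adapted process of positivity preserving linear maps $\Phi_t$ on $\cA$, with $\Phi_0=\mathrm{id}$, such that:
\begin{itemize}
\item[(A1)] for each $s$, $\Phi_{s+u}=\Phi^{(s)}_u\Phi_s$, where the process $\Phi^{(s)}$ has the law of $\Phi$ and is independent of $\cY_s$;
\item[(A2)] the mean map $\cT_t=\E\Phi_t$ preserves the trace;
\item[(A3)] the paths are right continuous and $\E\sup_{t\le1}\|\Phi_t\|<\infty$.
\end{itemize}
For example, a discrete time instrument $\{\Psi_i\}_{i=1}^q$ is covered by taking independent uniform outcomes and one-step maps $q\Psi_i$.

For a state $\rho$, the martingale $p_t^\rho=\Tr\Phi_t\rho$ is the density on $\cY_t$ of the law $\PP_\rho$ of the record. The filter is $\rho_t=\Phi_t\rho/p^\rho_t$. Started from a guess $\rho'$, it returns $\rho_t'=\Phi_t\rho'/p_t^{\rho'}$. Splitting $\Delta\in\cA$ into its positive and negative parts $\Delta_\pm$ gives
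\begin{equation}\label{contr}
\E\|\Phi_t\Delta\|_1\le\E\Tr\Phi_t(\Delta_++\Delta_-)=\|\Delta\|_1 .
\end{equation}

\noindent\textbf{Definition 3.1.} An observable $X\in\cA$ is \emph{stable} if $\E_\rho|\Tr X(\rho_t-\rho_t')|\to0$ for every state $\rho$ and every positive definite state $\rho'$. The filter is \emph{stable} if every $X$ is.

Define the \emph{unobservable space}
\[
\cN=\{\Delta\in\cA:\ \Tr\Phi_t\Delta=0\text{ a.s. for all }t\},
\]
so that $\PP_\rho=\PP_{\rho'}$ exactly when $\rho-\rho'\in\cN$. A subspace $\cU$ is \emph{invariant} if $\Phi_t\cU\subset\cU$ a.s. for all $t$. The space $\cN$ is invariant (Lemma 3.1 below), so $\cT_1$ preserves it. Let $\cN_0\subset\cN$ be the spectral subspace of $\cT_1|_{\cN}$ for the eigenvalues of modulus one. Let $\cU_0$ be the smallest invariant subspace containing $\cN_0$.

\noindent\textbf{Definition 3.2.} The model is \emph{detectable} if $\cT_t\Delta\to0$ for all $\Delta\in\cN$, or equivalently if $\cU_0=\{0\}$. A \emph{hidden bit} is a pair of states $\rho_+,\rho_-$ such that
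\[
\rho_+-\rho_-\in\cN\qquad\text{and}\qquad(\Phi_t\rho_+)(\Phi_t\rho_-)=0\ \text{ a.s. for all }t.
\]

The first notion transcribes the classical one (van Handel, 2009a). The second describes one bit of the initial condition that the record never reveals and the dynamics never erases. We shall also use the following range condition:
\begin{itemize}
\item[(R)] for each $t$, with positive probability, $\ran\Phi_t\sigma=\ran\cT_t\sigma$ for all $\sigma\ge0$.
\end{itemize}

\subsection{A necessary and sufficient condition}

For a subspace $\cW\subset\cA$, duality of the operator and trace norms gives
\begin{equation}\label{dual}
|\Delta|_{\cW}:=\max\{\Tr X\Delta:\ X\in\cW,\ \|X\|\le1\}=\min_{u\in\cW^\perp}\|\Delta+u\|_1 .
\end{equation}
We call $\cW$ \emph{admissible} if $\cW^\perp$ is invariant and contained in $\cN$. The stable observables will turn out to be the elements of
\[
\cS=\{X\in\cA:\ \E|\Tr X\Phi_t\Delta|\to0\ \text{ for all }\Delta\in\cN\}.
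\]

\noindent\textbf{Lemma 3.1.} There is $T_0$ such that $\cN=\{\Delta:\Tr\Phi_T\Delta=0\text{ a.s.}\}$ for every $T\ge T_0$. The space $\cN$ is invariant, and $\cS$ is admissible.

\noindent\emph{Proof.} See the Appendix. \qed

For $\sigma,\sigma'\ge0$ put $D(\sigma,\sigma')=|\sigma\Tr\sigma'-\sigma'\Tr\sigma|_{\cS}^{1/2}$. For two states, write
\[
D_t=D(\Phi_t\rho,\Phi_t\rho')=\big(p_t^\rho\,p_t^{\rho'}\,|\rho_t-\rho_t'|_{\cS}\big)^{1/2}.
\]

\noindent\textbf{Lemma 3.2.} There are $c,\gamma>0$ such that $\E\sup_{k\le t\le k+1}D_t\le ce^{-\gamma k}$ for all states $\rho,\rho'$ and all integers $k\ge0$.

\noindent\emph{Proof.} We first prove convergence to zero and then obtain a rate. Define
\[
v_t(\sigma,\sigma')=\E D(\Phi_t\sigma,\Phi_t\sigma'),\qquad b_t(\sigma,\sigma')=\E(\Tr\Phi_t\sigma\,\Tr\Phi_t\sigma')^{1/2}.
\]
Both functions are continuous and homogeneous of degree $1/2$ in each argument, and $v_t\le\sqrt2\,b_t$. By (A1), $v_{t+T}(\sigma,\sigma')=\E v_T(\Phi_t\sigma,\Phi_t\sigma')$, and the same holds for $b$. The Cauchy--Schwarz inequality gives $b_T\le b_0$, so $b_t$ is nonincreasing in $t$.

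Fix $\varepsilon>0$. Since $\cS$ and $\cN$ are finite dimensional, there is $T\ge T_0$ such that $\E|\Phi_T(\rho-\rho')|_{\cS}<\varepsilon^2$ for all states with $\rho-\rho'\in\cN$. Suppose that two states satisfy $b_T(\rho,\rho')=1$. Then $p_T^\rho=p_T^{\rho'}$ a.s., so $\rho-\rho'\in\cN$ by Lemma 3.1, and
\[
v_T(\rho,\rho')=\E\big(p_T^\rho\,|\Phi_T(\rho-\rho')|_{\cS}\big)^{1/2}\le\big(\E|\Phi_T(\rho-\rho')|_{\cS}\big)^{1/2}<\varepsilon .
\]
Hence $1-b_T$ is bounded away from zero on the compact set of pairs of states where $v_T\ge\varepsilon$. By homogeneity there is $c_\varepsilon$ such that $v_T\le\varepsilon b_0+c_\varepsilon(b_0-b_T)$ on all pairs of positive matrices. Evaluating at $(\Phi_t\rho,\Phi_t\rho')$ and averaging yields, at $(\rho,\rho')$,
\[
v_{t+T}\le\varepsilon+c_\varepsilon(b_t-b_{t+T}).
\]
Since $b_t$ converges and $\varepsilon$ is arbitrary, $v_t(\rho,\rho')\to0$ for all states.

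Next, give the quotient $\bar\cA=\cA/\cS^\perp$ a Euclidean norm. By Lemma 3.1, both $\Phi_t$ and the trace pass to $\bar\cA$; a bar denotes the induced objects. There is $c_1$ such that
\begin{equation}\label{wedge}
c_1^{-1}D(\sigma,\sigma')\le\|\bar\sigma\wedge\bar\sigma'\|^{1/2}\le c_1D(\sigma,\sigma'),\qquad\sigma,\sigma'\ge0 .
\end{equation}
The first inequality holds because $\bar\sigma\Tr\sigma'-\bar\sigma'\Tr\sigma$ is a linear function of $\bar\sigma\wedge\bar\sigma'$. For the second, reduce to states by homogeneity and use $\bar\sigma\wedge\bar\sigma'=\bar\sigma\wedge(\bar\sigma'-\bar\sigma)$.

If $\dim\bar\cA=1$, then $D=0$ and there is nothing to prove. Otherwise choose states $\rho_{(a)}$ whose images form a basis of $\bar\cA$. By (\ref{wedge}),
\[
f(t):=\E\|{\wedge^2}\bar\Phi_t\|^{1/2}\le c_2\sum_{a<b}v_t(\rho_{(a)},\rho_{(b)})\to0 .
\]
By (A1), $f(s+t)\le f(s)f(t)$. Choosing an integer at which $f<1$, we obtain $f(k)\le c_3e^{-\gamma k}$ for some $\gamma>0$. Finally, (\ref{wedge}) and $\|{\wedge^2}A\|\le\|A\|^2$ give
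\[
\sup_{k\le t\le k+1}D_t\le c_4\,\|{\wedge^2}\bar\Phi_k\|^{1/2}\sup_{u\le1}\|\Phi_u^{(k)}\| .
\]
The last two factors are independent, and (A3) completes the proof. \qed

The next lemma shows that a failure to forget can always be brought into an extreme form.

\noindent\textbf{Lemma 3.3.} (Dichotomy) Let $\cW$ be admissible and not contained in $\cS$. Then there is a hidden bit $(\rho_+,\rho_-)$ with the following property. For each $t$, a.s., some $X\in\cW$ with $\|X\|\le1$ acts as $+1$ on $\ran\Phi_t\rho_+$ and as $-1$ on $\ran\Phi_t\rho_-$.

\noindent\emph{Proof.} Write $|\cdot|=|\cdot|_{\cW}$. For $u\in\cW^\perp$, invariance and (\ref{contr}) give $\E|\Phi_t\Delta|\le\E\|\Phi_t(\Delta+u)\|_1\le\|\Delta+u\|_1$. Thus $\E|\Phi_t\Delta|\le|\Delta|$. By (A1), $\E|\Phi_t\Delta|$ decreases to a seminorm $\alpha(\Delta)\le|\Delta|$, and dominated convergence gives $\alpha(\Delta)=\E\alpha(\Phi_s\Delta)$. Let
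\[
\theta=\max\{\alpha(\Delta):\ \Delta\in\cN,\ |\Delta|\le1\}\le1 ,
\]
which is a maximum over the unit ball of $\cN/\cW^\perp$. As $\cW\not\subset\cS$, we have $\theta>0$. For $\Delta\in\cN$, the invariance of $\cN$ gives
\[
\alpha(\Delta)=\E\alpha(\Phi_s\Delta)\le\theta\,\E|\Phi_s\Delta|\to\theta\,\alpha(\Delta)\qquad(s\to\infty).
\]
Therefore $\theta=1$. Take a maximizer and, using (\ref{dual}), add an element of $\cW^\perp\subset\cN$ to it so that $\alpha(\Delta)=\|\Delta\|_1=1$. Then for every $t$,
\[
1\le\E|\Phi_t\Delta|\le\E\Tr\Phi_t(\Delta_++\Delta_-)=1 .
\]
The second inequality holds pathwise, so it is a.s. an equality. By (\ref{dual}), some $X\in\cW$ with $\|X\|\le1$ then satisfies
\[
\Tr\big((I-X)\Phi_t\Delta_+\big)+\Tr\big((I+X)\Phi_t\Delta_-\big)=0 .
\]
Both terms are nonnegative, so $X=\pm1$ on $\ran\Phi_t\Delta_\pm$. These ranges lie in different eigenspaces of $X$ and are orthogonal. Since $\Tr\Delta=0$, the matrices $\rho_\pm=2\Delta_\pm$ are states, and they form the required hidden bit. \qed

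\noindent\textbf{Theorem 3.1.} (General stability theorem) Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] The set of stable observables is $\cS$, and it contains $\cN^\perp$. There are $c,\gamma>0$, depending only on the model, such that
\begin{align}
\E_\rho|\rho_t-\rho_t'|_{\cS}&\le c\sqrt\kappa\,e^{-\gamma t}&&\text{whenever }\rho\le\kappa\rho',\label{mean}\\
\limsup_{t\to\infty}\frac1t\log|\rho_t-\rho_t'|_{\cS}&\le-2\gamma\quad\PP_\rho\text{-a.s.}&&\text{whenever }\PP_\rho\ll\PP_{\rho'}.\label{as}
\end{align}
\item[(ii)] The filter is stable if and only if there is no hidden bit. In that case (\ref{mean}) and (\ref{as}) hold for the trace norm.
\item[(iii)] One always has $\cS\subset\cU_0^\perp$, so stability implies detectability. Under (R), $\cS=\cU_0^\perp$, and stability is equivalent to detectability.
\end{enumerate}

\noindent\emph{Proof.} (i) If $\rho\le\kappa\rho'$, then $p_t^\rho\le\kappa p_t^{\rho'}$. Since $|\rho_t-\rho_t'|_{\cS}\le2$, it follows that $p_t^\rho|\rho_t-\rho_t'|_{\cS}\le\sqrt{2\kappa}\,D_t$. Lemma 3.2 now gives (\ref{mean}), and so every $X\in\cS$ is stable.

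Conversely, let $X$ be stable and $\Delta\in\cN$. Take $\rho'$ positive definite and $\rho=\rho'+\varepsilon\Delta$, with $\varepsilon>0$ small. Then $p_t^\rho=p_t^{\rho'}$, and
\[
\varepsilon\,\E|\Tr X\Phi_t\Delta|=\E_\rho|\Tr X(\rho_t-\rho_t')|\to0 .
\]
Thus $X\in\cS$. The inclusion $\cN^\perp\subset\cS$ is part of Lemma 3.1.

To prove (\ref{as}), fix $0<\gamma'<\gamma$ and let $\tau_k=\inf\{t\in[k,k+1]:D_t>e^{-\gamma'k}p_t^\rho\}$. By optional stopping, right continuity and Lemma 3.2,
\[
\PP_\rho(\tau_k\le k+1)=\E[p^\rho_{\tau_k};\,\tau_k\le k+1]\le e^{\gamma'k}\,\E\sup_{k\le t\le k+1}D_t\le ce^{-(\gamma-\gamma')k}.
\]
By the Borel--Cantelli lemma, $\PP_\rho$-a.s. for all large $t$,
\[
|\rho_t-\rho_t'|_{\cS}\le e^{-2\gamma'(t-1)}\,p_t^\rho/p_t^{\rho'} .
\]
The ratio $p_t^\rho/p_t^{\rho'}$ is a nonnegative $\PP_{\rho'}$-martingale. Its paths are therefore bounded $\PP_{\rho'}$-a.s., and hence $\PP_\rho$-a.s. Letting $\gamma'\uparrow\gamma$ gives (\ref{as}).

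(ii) A hidden bit gives $\Delta=\rho_+-\rho_-\in\cN$ with $\E\|\Phi_t\Delta\|_1=2$ for all $t$, so $\cS\ne\cA$. Conversely, if $\cS\ne\cA$, Lemma 3.3 with $\cW=\cA$ produces a hidden bit. Finally, $|\cdot|_{\cA}=\|\cdot\|_1$.

(iii) By (\ref{contr}), the powers of $\cT_1$ are bounded. So $\cT_1$ is diagonalizable over $\mathbb{C}$ on $\cN_0$, and for $\Delta\in\cN_0$ the sequence $\cT_k\Delta$ has $\Delta$ as a limit point. For $X\in\cS$ we have $\Tr X\cT_k\Delta\to0$, and therefore $\Tr X\Delta=0$. Thus $\cN_0\subset\cS^\perp$. As $\cS^\perp$ is invariant, it contains $\cU_0$.

Now assume (R), and suppose that the admissible space $\cW=\cU_0^\perp$ is not contained in $\cS$. Take the hidden bit of Lemma 3.3. For each integer $k$, (R) allows us to pick a record for which the operator $X$ of that lemma acts as $\pm1$ on $\ran\cT_k\rho_\pm$. Hence
\[
|\cT_k(\rho_+-\rho_-)|_{\cW}\ge\Tr X\cT_k(\rho_+-\rho_-)=2 .
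\]
But $\rho_+-\rho_-\in\cN$, so the distance from $\cT_k(\rho_+-\rho_-)$ to $\cN_0\subset\cW^\perp$ tends to zero. This is a contradiction. \qed

\noindent\textbf{Remark 3.1.} For an irreducible discrete time instrument, part (ii) shows that the rank one condition of Amini \emph{et al.} (2025) is equivalent to the absence of hidden bits, and part (i) supplies the missing rate. Part (i) also makes the convergence in the observability theorem of van Handel (2009b) exponential in finite dimension.

\section{Fault Tolerant Quantum Filtering and Fault Detection}

\subsection{The filter and its stability}

We return to the system of Section 2. Take Wiener measure as the reference law of $Y$, and let
\begin{equation}\label{zakai}
d\Phi_t=\cL\Phi_t\,dt+\sum_r\cG_r\Phi_t\,dY_r,\qquad\Phi_0=\mathrm{id}.
\end{equation}
The flow property, the standard moment bounds for linear equations and the identity $\Tr\cL\sigma=0$ give (A1)--(A3), with $\cT_t=e^{t\cL}$. Formula (\ref{dyson}) in the Appendix shows that $\Phi_t$ preserves positivity and that $p_t^\rho>0$.

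\noindent\textbf{Theorem 4.1.} (Filtering and fault detection equations) If the initial state is $\rho$, the record has law $\PP_\rho$. For a system observable $X$, the conditional expectation of $\langle F(t),e_j\rangle U^\dagger(t)XU(t)$ given the record up to time $t$ is $\Tr(X\rho_t^j)$. For any initial guess $\rho'$,
\begin{equation}\label{filter}
d\rho_t'=\cL\rho_t'\,dt+\sum_r(\cG_r\rho_t'-h_r\rho_t')\,dW_r',\qquad h_r=\Tr\cG_r\rho_t',\quad dW_r'=dY_r-h_r\,dt,
\end{equation}
and the estimated fault probabilities $\hat p_t^j=\Tr(\rho_t')^j$ satisfy
\begin{equation}\label{detect}
d\hat p_t^j=\sum_ka_{jk}\hat p_t^k\,dt+\sum_r\big(\Tr(\cG_r\rho_t')^j-h_r\hat p_t^j\big)dW_r' .
\end{equation}
If $\rho'=\rho$, then $W'$ is a Wiener process under $\PP_\rho$.

\noindent\emph{Proof.} Condition on the path of $F$, so that the coefficients are deterministic and piecewise constant. The quantum filtering theorem (Belavkin, 1992; Bouten \emph{et al.}, 2007) then states the following. For a bounded function $g$ of the record up to time $t$, the expectation of $g\,U^\dagger(t)XU(t)$ is the Wiener average of $g\Tr(X\varsigma_t)$. Here $\varsigma_0$ is the initial system state and, while $F(t)=e_j$,
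\[
d\varsigma=\cL_j\varsigma\,dt+\sum_r\sqrt{\eta_{jr}}\,(L_{jr}\varsigma+\varsigma L_{jr}^\dagger)\,dY_r .
\]
To average over $F$, take it independent of the reference Wiener process and set $\sigma_t^j=\E[\langle F(t),e_j\rangle\varsigma_t\mid\cY_t]$. The product rule gives
\[
d\big(\langle F,e_j\rangle\varsigma\big)=\sum_ka_{jk}\langle F,e_k\rangle\varsigma\,dt+\langle F,e_j\rangle\,d\varsigma+\varsigma\,\langle dM,e_j\rangle .
\]
The last term has zero conditional mean given $Y$. Hence $d\sigma=\cL\sigma\,dt+\sum_r\cG_r\sigma\,dY_r$ with $\sigma_0=\rho$, that is, $\sigma_t=\Phi_t\rho$. The first two assertions follow from Bayes' formula. Since $dp_t^{\rho'}=p_t^{\rho'}\sum_rh_r\,dY_r$, It\^o's formula gives (\ref{filter}), and the traces of its blocks give (\ref{detect}). The last assertion is Girsanov's theorem. \qed

With $\rho'=\rho$, this is a routine extension of the main theorem of Gao, Dong and Petersen (2016) to faulty couplings and detectors. To remove the assumption $\rho'=\rho$, we express the conditions of Section 3 through the coefficients. Put $\tilde K=K-\frac12\sum_rC_r^2$ and define three spaces of matrices:
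\begin{itemize}
\item $\cO$ is the smallest subspace of $\cA$ that contains $I$ and is preserved by $\cL^*$ and all $\cG_r^*$;
\item $\cM$ is the smallest subspace of $\cA$ that contains $I$ and is preserved by $X\mapsto\tilde K^\dagger X+X\tilde K$ and all $\cG_r^*$;
\item $\cB$ is the complex unital algebra generated by $\cJ$, where $\cJ$ is the smallest complex subspace that contains all $J_a$ and is preserved by commutators with $\tilde K$ and all $C_r$.
\end{itemize}
Each is computed in finitely many steps of linear algebra. The algebra $\cB$ need not be closed under adjoints. Let $V_t$ be the invertible solution of $dV_t=KV_t\,dt+\sum_rC_rV_t\,dY_r$ with $V_0=I$.

\noindent\textbf{Lemma 4.1.}
\begin{enumerate}
\item[(a)] $\cN=\cO^\perp$. A subspace of $\cA$ is invariant if and only if $\cL$ and all $\cG_r$ preserve it.
\item[(b)] Almost surely, $\ran\Phi_t\sigma=V_t\,\cB\ran\sigma$ for all $t>0$ and all $\sigma\ge0$. Here $\cB\ran\sigma$ denotes the span of the vectors $B\psi$ with $B\in\cB$ and $\psi\in\ran\sigma$.
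\item[(c)] Almost surely, the matrices $V_t^\dagger V_t$, $t>0$, span $\cM$.
\end{enumerate}

\noindent\emph{Proof.} See the Appendix. \qed

By part (a), $\cU_0$ is the smallest subspace preserved by $\cL$ and all $\cG_r$ that contains $\Delta+\Delta^\dagger$ for every complex block diagonal solution $\Delta$ of
\begin{equation}\label{pbh}
\cL\Delta=i\omega\Delta\ \text{ for some }\omega\in\mathbb{R},\qquad\Tr X\Delta=0\ \text{ for all }X\in\cO .
\end{equation}
In particular, the model is detectable exactly when (\ref{pbh}) has only the zero solution. We can now state the main result.

\noindent\textbf{Theorem 4.2.} (Fault tolerant quantum filter with unknown initial state) Let $\rho_t$ be the optimal estimate, and let $\rho_t'$ solve (\ref{filter}) from a guess $\rho'$. The rates, Hamiltonians, couplings and efficiencies are arbitrary.
\begin{enumerate}
\item[(i)] Every $X\in\cO$ is stable. The estimates of all stable observables converge exponentially, in the sense of (\ref{mean}) and (\ref{as}).
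\item[(ii)] The filter is stable if and only if no two states $\rho_\pm$ satisfy
\begin{equation}\label{bit}
\Tr X(\rho_+-\rho_-)=0\ \ (X\in\cO),\qquad\rho_+A^\dagger XB\rho_-=0\ \ (A,B\in\cB,\ X\in\cM).
\end{equation}
In that case $\E_\rho\|\rho_t-\rho_t'\|_1\le c\sqrt\kappa\,e^{-\gamma t}$ whenever $\rho\le\kappa\rho'$.
\item[(iii)] Suppose that $C_r\in\cB$ for all $r$, as is the case when all $\eta_{jr}<1$. Then $X$ is stable if and only if $X\perp\cU_0$. In particular, the filter is stable if and only if the model is detectable. The fault probabilities (\ref{detect}) are all stable if and only if $\Tr\Delta^j=0$ for all $j$ and all $\Delta\in\cU_0$.
\end{enumerate}

\noindent\emph{Proof.} Part (i) follows from Theorem 3.1(i) and Lemma 4.1(a).

For (ii), Lemma 4.1(b) shows that $(\Phi_t\rho_+)(\Phi_t\rho_-)=0$ for all $t>0$ exactly when $\rho_+A^\dagger V_t^\dagger V_tB\rho_-=0$ for all $A,B\in\cB$ and $t>0$. The case $t=0$ follows by continuity. By Lemma 4.1(a) and (c), the solutions of (\ref{bit}) are therefore the hidden bits, and Theorem 3.1(ii) applies.

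For (iii), first note that if all $\eta_{jr}<1$, each $C_r$ is a linear combination of the $J_a$ and so lies in $\cB$. Now assume only that $C_r\in\cB$. The commutator with $\tilde K$ is a derivation that preserves $\cJ$, so it preserves $\cB$. Hence $C_r(t)=e^{-t\tilde K}C_re^{t\tilde K}\in\cB$. The process $R_t=e^{-t\tilde K}V_t$ solves
\[
dR_t=\sum_r\big(\tfrac12C_r(t)^2\,dt+C_r(t)\,dY_r\big)R_t,\qquad R_0=I .
\]
So $R_t\in\cB$, and since $R_t$ is invertible, $R_t\cB=\cB$. By Lemma 4.1(b),
\[
\ran\Phi_t\sigma=e^{t\tilde K}\cB\ran\sigma\qquad\text{a.s., for }t>0 .
\]
This range is not random, so it is also the range of the mean $\cT_t\sigma$. Thus (R) holds, and Theorem 3.1(iii) gives $\cS=\cU_0^\perp$. The last assertion is the case $X=|j\rangle\langle j|\otimes I$. \qed

\noindent\textbf{Remark 4.1.} The guess $\rho'=I/(Nn)$ satisfies $\rho\le Nn\,\rho'$ for every state $\rho$. A stable filter can therefore be started with no prior knowledge, and its mean error after running for time $t$ is at most $c\sqrt{Nn}\,e^{-\gamma t}$. The same bound applies to the probabilities $\hat p_t^j$ on which a threshold rule for fault detection is based.

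\noindent\textbf{Remark 4.2.} The second condition in (\ref{bit}) has the form of the orthogonality part of the error correction conditions of Knill and Laflamme (1997), with the losses and the faults as errors. The hypothesis of (iii) can hold with an ideal detector. Indeed, if only the Hamiltonian is faulty, $\cB$ contains $|j\rangle\langle k|\otimes(H_j-H_k)$ whenever $a_{jk}>0$.

The conjecture of van Handel (2009b) concerns the fault-free case $N=1$, in which one field, with coupling $L$, is observed by homodyne detection or by photon counting. We read it with the notion of detectability in Definition 3.2.

\noindent\textbf{Corollary 4.1.} (Detectability conjecture) For either detection scheme with efficiency $\eta<1$, the following are equivalent:
\begin{itemize}
\item the model is detectable;
\item $\E_\rho\|\rho_t-\rho_t'\|_1\to0$ whenever $\PP_\rho\ll\PP_{\rho'}$.
\end{itemize}
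For $\eta=1$ the equivalence fails for both schemes.

\noindent\emph{Proof.} By (\ref{as}) and bounded convergence, the second property is equivalent to stability. The homodyne case is then Theorem 4.2(iii).

For counting, the reference law is that of a unit rate Poisson process. The unnormalized state follows $\dot\sigma=\cL\sigma-\eta L\sigma L^\dagger+\sigma$ between counts and jumps to $\eta L\sigma L^\dagger$ at a count. This satisfies (A1)--(A3). With probability $e^{-t}$ there is no count up to time $t$. On that event, the expansion of $\Phi_t\sigma$ in the number of jumps consists of the same positive matrices as that of $e^{t\cL}\sigma$, with the positive weight $e^t(1-\eta)^q$ on the terms with $q$ jumps of type $L$. The two ranges coincide, so (R) holds and Theorem 3.1(iii) applies.

For $\eta=1$, take the familiar random unitary qubit model $H=\sigma_x$, $L=i\sigma_z$. On Bloch vectors $\cL$ acts by $\dot x=-2x$, $\dot y=-2y-2z$, $\dot z=2y$. All solutions decay, so the model is detectable. For both schemes $\Phi_t$ is a unitary conjugation, so any two orthogonal pure states form a hidden bit. \qed

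\subsection{Application to two-level systems}

For a two-level system with Hamiltonian faults, detectability suffices even at unit efficiency, as soon as the measured quadrature is nontrivial. By a closed class we mean a closed communicating class of the chain $F$.

\noindent\textbf{Corollary 4.2.} Let $n=2$ and $m=1$, with $L$ and $\eta\in(0,1]$ independent of the mode. Suppose that $G=L+L^\dagger$ is not a multiple of $I$. Then the filter is exponentially stable if and only if the model is detectable. If $F$ has only one closed class, the filter is always exponentially stable.

\noindent\emph{Proof.} Necessity is Theorem 3.1(iii). Assume that the model is detectable or has one closed class, and suppose that $(\rho_+,\rho_-)$ is a hidden bit.

By (A1), the filtered pair $(\rho_{+,t},\rho_{-,t})$ is a.s. a hidden bit. Under $\PP_{\rho_+}=\PP_{\rho_-}$, the mean mass of each member on the transient modes tends to zero. By (\ref{bit}) the set of hidden bits is compact. We may therefore assume that $\rho_\pm$ vanish on the transient modes.

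If there are several closed classes, choose one that carries mass under $\rho_+$. Let $q_j$ be the probability of reaching it from mode $j$, and put $Q=\mathrm{diag}(q_jI)$. Then $\cL^*Q=0$. For $\Delta\in\cN$, detectability gives $\Tr Q\Delta=\Tr Qe^{t\cL}\Delta\to0$, so $Q\perp\cN$. Since closed classes evolve separately, $\Tr\Phi_t(Q\rho_\pm)=\Tr Q\Phi_t\rho_\pm$, and this is the same for both signs. After normalization, $(Q\rho_+,Q\rho_-)$ is a hidden bit. We may thus assume that $\rho_\pm$ are carried by a single closed class.

For distinct modes $j,k$ in that class, a product of the $J_a$ along a path of the chain shows that $|j\rangle\langle k|\otimes I\in\cB$. Also, $I$ and $I\otimes G$ lie in both $\cM$ and $\cO$. Hence (\ref{bit}) gives $\rho_+^j\rho_-^k=\rho_+^jG\rho_-^k=0$ for all $j,k$. The reduced states $\pi_\pm=\sum_j\rho_\pm^j$ therefore satisfy
\[
\pi_+\pi_-=0,\qquad\pi_+G\pi_-=0,\qquad\Tr G\pi_+=\Tr G\pi_- .
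\]
In dimension two, the first relation makes $\pi_\pm$ complementary rank one projections. The other two then make $G$ a multiple of $I$, which is a contradiction. \qed

The example of Gao, Dong and Petersen (2016) has $L=\sigma_-/\sqrt{T_1}$ and healthy Hamiltonian $H_0=\omega_z\sigma_z/2$. A permanent fault adds $\omega_y\sigma_y/2$ at an exponentially distributed time. There is one closed class, so their filter is exponentially stable for all values of the parameters.

Now let the healthy mode jump, at positive rates, to one of two permanent faults $H_\pm=H_0\pm\omega_x\sigma_x/2$, where $\omega_x\ne0$. In the faulty modes the mean Bloch equations are
\[
\dot x=-\frac{x}{2T_1}-\omega_zy,\qquad\dot y=\omega_zx-\frac{y}{2T_1}\mp\omega_xz,\qquad\dot z=\pm\omega_xy-\frac{1+z}{T_1}.
\]
Their linear part has negative definite symmetric part. Each faulty mode therefore has one stationary state $\varrho_\pm\in\cA$, and these two states span the undamped space of $\cL$. Thus $\cN_0\subset\mathbb{R}(\varrho_+-\varrho_-)$. The stationary values of $x$ are
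\[
x_\pm=\mp\frac{\omega_z\omega_x}{(2T_1)^{-2}+\omega_z^2+\omega_x^2/2}.
\]

If $\omega_z\ne0$, the observable $I\otimes\sigma_x\in\cO$ separates $\varrho_+$ from $\varrho_-$. The model is detectable, and the filter is exponentially stable.

If $\omega_z=0$, entrywise complex conjugation exchanges the linear equations (\ref{zakai}) of the two faulty modes. Then $(\varrho_+,\varrho_-)$ is a hidden bit, and the probabilities of the two faults are not stable. The matrices with healthy block zero and faulty blocks $(\sigma,-\sigma^{T})$ form an invariant subspace, which contains $\cU_0$ and is orthogonal to $I\otimes\sigma_x$ and $I\otimes\sigma_z$. For $\eta<1$, Theorem 4.2(iii) shows that the estimates of $\sigma_x$ and $\sigma_z$ still converge exponentially. The estimate of $\sigma_y$ is not stable, because its two stationary values are opposite and nonzero.

\section{Conclusions}

We have given a necessary and sufficient condition for the fault tolerant quantum filter to recover the optimal estimate from an incorrect initial state, and we have shown that the recovery is always exponential. The same holds for any finite dimensional measurement model satisfying (A1)--(A3). With inefficient detectors, linear algebra decides the stability of each observable and of the fault detection equation. With ideal detectors, the general test (\ref{bit}) is finite but not linear. The rate $\gamma$ is obtained from the function $f$ in the proof of Lemma 3.2 and is not given in closed form. The model coefficients have been assumed known, and errors in them remain to be studied.

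\section*{Appendix}

\noindent\emph{Proof of Lemma 3.1.} Since $\Tr\Phi_t\Delta$ is a martingale, the subspaces $\{\Delta:\Tr\Phi_T\Delta=0\text{ a.s.}\}$ decrease with $T$. By finite dimensionality they equal $\cN$ from some $T_0$ on. Let $g(\Delta)=\E|\Tr\Phi_{T_0}\Delta|$. For $\Delta\in\cN$, (A1) gives $\E g(\Phi_s\Delta)=\E|\Tr\Phi_{s+T_0}\Delta|=0$. So $\Phi_s\Delta\in\cN$ a.s., and $\cN$ is invariant. It follows that $\cN^\perp\subset\cS$, that is, $\cS^\perp\subset\cN$.

Fix $X\in\cS$ and $s$, and put $Z=\Phi_s^*X$. Let $\cV$ be the subspace of averages $\E[\xi Z]$, where $\xi$ is a bounded real random variable. Taking $\xi=\mathrm{sign}\Tr Z\Delta$ for $\Delta\in\cV^\perp$ shows that $Z\in\cV$ a.s. For $\Delta\in\cN$, consider the seminorm $g_t(X')=\E|\Tr X'\Phi_t\Delta|$. By convexity and (A1),
\[
g_t(\E[\xi Z])\le\|\xi\|_\infty\,\E g_t(Z)=\|\xi\|_\infty\,g_{t+s}(X)\to0 .
\]
Hence $\cV\subset\cS$. Applying this to a basis of $\cS$ gives $\Phi_s^*\cS\subset\cS$ a.s., so $\cS^\perp$ is invariant. \qed

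The proof of Lemma 4.1 uses the following fact, a standard step in probabilistic proofs of H\"ormander's theorem. Complex spaces are regarded as real ones.

\noindent\textbf{Lemma A.1.} On a finite dimensional vector space, let $dZ_t=Z_tA_0\,dt+\sum_{r\ge1}Z_tA_r\,dY_r$ with $Z_0=\mathrm{id}$. Let $\cW$ be the smallest subspace that contains a given subspace $\cW_0$ and is preserved by all $A_r$, $r\ge0$. Then a.s., for all $t>0$,
\[
Z_t\cW=\cW\qquad\text{and}\qquad\cW_t:=\mathrm{span}\{Z_sw:\ s\le t,\ w\in\cW_0\}=\cW .
\]

\noindent\emph{Proof.} Picard iteration gives $Z_t\cW\subset\cW$, and $Z_t$ is invertible. This proves the first assertion and the inclusion $\cW_t\subset\cW$.

As $t\downarrow0$, the spaces $\cW_t$ decrease to a space $\cW_+$, which is not random by Blumenthal's zero--one law. The stopping time $\tau=\inf\{t>0:\cW_t\ne\cW_+\}$ is a.s. positive. Let $\ell$ be a linear functional that vanishes on $\cW_+$. Let $\cV$ be the subspace of vectors $w$ such that a.s. $\ell(Z_tw)=0$ for all $t<\tau$. It contains $\cW_0$. For $w\in\cV$, the quadratic variation $\sum_{r\ge1}\int_0^t\ell(Z_sA_rw)^2ds$ vanishes for $t<\tau$, and then so does the drift $\ell(Z_tA_0w)$. Thus all $A_r$ preserve $\cV$, and $\cW\subset\cV$. Setting $t=0$ gives $\ell(\cW)=0$. Hence $\cW\subset\cW_+$. \qed

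\noindent\emph{Proof of Lemma 4.1.} (a) The process $Z_t=\Phi_t^*$ satisfies the equation of Lemma A.1 with $A_0=\cL^*$ and $A_r=\cG_r^*$. Taking $\cW_0=\mathbb{R}I$ gives $\cN=\cO^\perp$. Taking $\cW_0=\cU^\perp$ gives the criterion for $\cU$ to be invariant.

(b) The map $\sigma\mapsto V_t\sigma V_t^\dagger$ solves (\ref{zakai}) with the $J_a$ terms removed. Put $J_a(s)=V_s^{-1}J_aV_s$. Variation of constants gives
\begin{equation}\label{dyson}
\Phi_t\sigma=V_t\Big(\sigma+\sum_{q\ge1}\sum_{a_1,\dots,a_q}\int_{0\le t_1\le\dots\le t_q\le t}\Gamma\sigma\Gamma^\dagger\,dt_1\cdots dt_q\Big)V_t^\dagger,\qquad\Gamma=J_{a_q}(t_q)\cdots J_{a_1}(t_1).
\end{equation}
For $\sigma\ge0$ the integrands are positive and continuous. Hence $\ran\Phi_t\sigma=V_t\mathscr{P}_t\ran\sigma$, where $\mathscr{P}_t$ is the complex span of $I$ and all the ordered products $\Gamma$. It remains to show that $\mathscr{P}_t=\cB$.

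The map $Z_t(A)=V_t^{-1}AV_t$ satisfies the equation of Lemma A.1 with
\[
A_r(A)=[A,C_r],\qquad A_0(A)=[A,\tilde K]+\tfrac12\sum_r[[A,C_r],C_r].
\]
When $\cW_0$ is the span of the $J_a$, the space $\cW$ is $\cJ$. So $Z_s\cJ=\cJ$ and $\mathscr{P}_t\subset\cB$. Next, for rational $0\le s<u$, apply Lemma A.1 to the Wiener process restarted at time $s$. It shows that a.s. the matrices $J_a(s')$ with $s\le s'\le u$ span $Z_s\cJ=\cJ$. Choosing $q$ consecutive rational intervals in $[0,t]$, we see that $\mathscr{P}_t$ contains every product of $q$ elements of $\cJ$. Therefore $\mathscr{P}_t=\cB$.

(c) The map $Z_t(X)=V_t^\dagger XV_t$ satisfies the equation of Lemma A.1 with $A_r=\cG_r^*$ and $A_0(X)=\tilde K^\dagger X+X\tilde K+\frac12\sum_r(\cG_r^*)^2X$. For $\cW_0=\mathbb{R}I$, the space $\cW$ is $\cM$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}

Amini, H., Pellegrini, C. and Rouchon, P. (2014). Stability of continuous-time quantum filters with measurement imperfections. arXiv:1312.0418.

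Amini, N. H., Benoist, T., Bompais, M. and Pellegrini, C. (2025). Asymptotic stability and ergodic properties of quantum trajectories under imperfect measurement. arXiv:2512.05770.

Amini, N. H., Bompais, M. and Pellegrini, C. (2021). On stability of quantum trajectories and their Cesaro mean. arXiv:2104.13485.

Baxendale, P., Chigansky, P. and Liptser, R. (2004). Asymptotic stability of the Wonham filter: ergodic and nonergodic signals. \emph{SIAM J. Control Optim.} 43, 643--669.

Belavkin, V. P. (1992). Quantum stochastic calculus and quantum nonlinear filtering. \emph{J. Multivariate Anal.} 42, 171--201.

Benoist, T., Fraas, M., Pautrat, Y. and Pellegrini, C. (2021). Invariant measure for stochastic Schr\"odinger equations. \emph{Ann. Henri Poincar\'e} 22. arXiv:1907.08485.

Benoist, T., Greggio, L. and Pellegrini, C. (2024). Exponentially fast selection of sectors for quantum trajectories beyond non-demolition measurements. arXiv:2407.18864.

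Bompais, M., Amini, N. H., Garrahan, J. P. and Gu\c{t}\u{a}, M. (2026). The rate of purification of quantum trajectories. arXiv:2601.14023.

Bouten, L., van Handel, R. and James, M. R. (2007). An introduction to quantum filtering. \emph{SIAM J. Control Optim.} 46, 2199--2241.

Gao, Q., Dong, D. and Petersen, I. R. (2016). Fault tolerant quantum filtering and fault detection for quantum systems. \emph{Automatica} 71, 125--134. arXiv:1504.06780.

Gao, Q., Dong, D., Petersen, I. R. and Rabitz, H. (2016). Fault tolerant filtering and fault detection for quantum systems driven by fields in single photon states. arXiv:1508.02573.

van Handel, R. (2009a). Observability and nonlinear filtering. \emph{Probab. Theory Related Fields} 145, 35--74.

van Handel, R. (2009b). The stability of quantum Markov filters. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 12, 153--172. arXiv:0709.2216.

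Kim, J. W. and Mehta, P. G. (2023). Variance decay property for filter stability. arXiv:2305.12850.

Knill, E. and Laflamme, R. (1997). Theory of quantum error-correcting codes. \emph{Phys. Rev. A} 55, 900--911.

Maassen, H. and K\"ummerer, B. (2006). Purification of quantum trajectories. \emph{IMS Lecture Notes Monogr. Ser.} 48, 252--261.

Rouchon, P. (2011). Fidelity is a sub-martingale for discrete-time quantum filters. \emph{IEEE Trans. Automat. Control} 56, 2743--2747.

\endgroup
\end{document}
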